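\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\jh}{\widehat{\jmath}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Minimax rates for the linear fractional stable motion]{Minimax rates and failure of the LAN property for the linear fractional stable motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a linear fractional stable motion with unknown scale $\sigma$, stability index $\alpha\in(0,2)$ and Hurst index $H$, observed at $n$ equidistant times, at low or high frequency. We determine the minimax rates of estimation of all the parameters. For the memory parameter $H-1/\alpha$ the optimal rate is $n^{1/\alpha}$, which is faster than the rate $\sqrt n$ of the known estimators. The local asymptotic normality (LAN) property fails at every parameter value.
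\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\mathcal F,\P)$ be a probability space carrying a two-sided symmetric $\alpha$-stable L\'evy process $L=(L_s)_{s\in\R}$, where $0<\alpha<2$ and $\E[e^{iuL_1}]=e^{-|u|^\alpha}$. The linear fractional stable motion (LFSM) with scale $\sigma>0$ and Hurst index $H\in(0,1)$ is
\begin{equation}\label{model}
X_t=\sigma\int_{\R}\left((t-s)_+^{\gamma}-(-s)_+^{\gamma}\right)dL_s,\qquad \gamma:=H-\frac1\alpha,
\end{equation}
where $x_+^\gamma:=x^\gamma{\bf 1}_{\{x>0\}}$. This process is $H$-self-similar with stationary increments, and it is the standard heavy-tailed counterpart of fractional Brownian motion (see \cite{ST}). The memory parameter $\gamma$ decides its nature: the paths are continuous if $\gamma>0$, they are unbounded on every interval if $\gamma<0$, and $X=\sigma L$ if $\gamma=0$. The parameter $\theta=(\sigma,\alpha,\gamma)$ is unknown. We observe $X^n=(X_{\Delta_n},X_{2\Delta_n},\ldots,X_{n\Delta_n})$ and write $\P_n^\theta$ for the law of this vector.

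Our purpose is to find the best possible rates of estimation in this model, and to decide whether it has the LAN property. Both questions have been answered for the two neighbouring models with a tractable likelihood. For fractional Brownian motion at high frequency, Brouste and Fukasawa \cite{BF} proved the LAN property, with optimal rates $\sqrt n$ for $H$ and $\sqrt n/|\log\Delta_n|$ for $\sigma$. Recent Gaussian extensions cover noisy observations \cite{SzT} and mixed fractional Brownian motion \cite{CS}. For symmetric stable L\'evy processes, the LAN property is due to Brouste and Masuda \cite{BM}.

For the LFSM itself, many estimators have been proposed. Wavelet methods were studied by Stoev, Pipiras and Taqqu \cite{SPT}, Pipiras, Taqqu and Abry \cite{PTA} and Ayache and Hamonier \cite{AH}, and negative power variations by Dang and Istas \cite{DI}. Mazur, Otryakhin and Podolskij \cite{MOP} estimated the three parameters jointly. Their rates are $\sqrt n$, with a logarithmic loss for $\sigma$ at high frequency. Further estimators were given by Ljungdahl and Podolskij \cite{LP} and, for superpositions of such processes, by Mies and Podolskij \cite{MP}. To our knowledge, no estimator faster than $\sqrt n$ is known for the LFSM, and no minimax lower bound has been proved outside the Gaussian and L\'evy cases.

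Results on time series suggest that $\sqrt n$ may not be optimal. The coefficients of an autoregression with stable innovations can be estimated at rate $n^{1/\alpha}$, see Davis, Knight and Liu \cite{DKL} and Andrews, Calder and Davis \cite{ACD}. For fractional ARIMA series, Kokoszka and Taqqu \cite{KT} obtained the rate $(n/\log n)^{1/\alpha}$. These results rest on the fact that the data are an invertible linear filter of an i.i.d.\ sequence.

The sampled LFSM has no such structure. The response to a jump of $L$ depends on the unobserved position of that jump between two sampling times, as the limit theory of \cite{BLP} shows. As a result, even the sample autocorrelations of a stable moving average in continuous time can have random limits \cite{RSX}. Lower bounds meet a second obstacle. The observations are not Markovian and their density is not explicit. Nor can one enlarge the experiment by revealing $L$, since a path of $L$ determines $\alpha$ exactly.

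We share the idea of conditioning on jumps with Kohatsu-Higa, Nualart and Tran \cite{KNT}, who proved the LAN property for ergodic diffusions with jumps. Lacking matching bounds for the transition density, they condition on the jump structure, use Gaussian estimates for the conditional law, and show that an isolated large jump can be recovered from the observed increment. Both steps have loose analogues here. For the lower bounds we condition on the jump times of $L$ and on the jump amplitudes up to independent Gaussian factors, using the classical conditionally Gaussian series of \cite{MaP}. The remaining experiment is exactly Gaussian, and its covariance matrix can be bounded below by keeping one jump in each sampling interval. For the upper bound we show that the largest increment is produced by a single jump, in line with the theory of extremes of Rootz\'en \cite{R}. Four observations around that increment then determine $\gamma$ up to $n^{-1/\alpha}$. In \cite{KNT} the conclusion is that jumps leave the Gaussian limit intact. Here they determine the rate and rule out a Gaussian limit.

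Section 2 contains the hypotheses and the main theorem. Section 3 introduces the conditionally Gaussian representation and states the auxiliary lemmas. The theorem is proved in Section 4, and the lemmas in Section 5.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $^\ast$ for transposition. The Hellinger affinity of two probability measures is $\rho(P,Q)=\int\sqrt{dP\,dQ}$. It is jointly concave, $\sqrt{1-\rho}$ is a metric, and for every event $A$,
\begin{equation}\label{tests}
\tfrac12\rho(P,Q)^2\leq P(A)+Q(A^c),\qquad \rho(P,Q)\leq \sqrt{P(A)}+\sqrt{Q(A^c)}.
\end{equation}

\section{Assumptions and main result}

We work under two hypotheses.
\begin{itemize}
\item[\bf(A1)] The parameter $\theta$ belongs to $\Theta:=(0,\infty)\times\mathcal R$, where
$$
\mathcal R:=\left\{(\alpha,\gamma):0<\alpha<2,\ -\tfrac1\alpha<\gamma<1-\tfrac1\alpha\right\}.
$$
\item[\bf(A2)] The step $\Delta_n>0$ is known and $|\log\Delta_n|=O(\log n)$.
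\end{itemize}

\noindent{\bf Comments on the hypotheses.} Condition {\bf(A1)} only says that $0<H<1$, so the whole non-Gaussian range of \eqref{model} is covered. Note that it forces $\gamma<\frac12$. Condition {\bf(A2)} includes low frequency ($\Delta_n=1$), high frequency on a fixed interval ($\Delta_n=1/n$), and all polynomial schemes.

\medskip
We now define the estimator of $\gamma$. Set $\ell(t):=\log(1+1/t)$ and $\Lambda(w):=(\ell(w+1),\ell(w+2))$. Let $\jh\in\{1,\ldots,n\}$ maximize $|X_{j\Delta_n}-X_{(j-1)\Delta_n}|$, and put
$$
A_l:=X_{(\jh+l)\Delta_n}-X_{(\jh-2)\Delta_n},\qquad l=1,2,3.
$$
Then $\widehat\gamma_n$ is the first coordinate of a minimizer of
\begin{equation}\label{estimator}
(\gamma',w')\longmapsto\left|\left(\log\frac{A_2}{A_1},\log\frac{A_3}{A_2}\right)-\gamma'\Lambda(w')\right|,\qquad(\gamma',w')\in\R\times[0,2].
\end{equation}
Here and below, an estimator takes an arbitrary fixed value when its formula is undefined. The estimator $\widehat\gamma_n$ has no tuning parameter and does not use $\sigma$, $\alpha$ or $\Delta_n$.

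Consider the sequences
$$
r_n^\gamma:=n^{-1/\alpha},\qquad r_n^\alpha:=r_n^H:=n^{-1/2},\qquad r_n^\sigma:=(1+|\log\Delta_n|)\,n^{-1/2}.
$$

\begin{theorem}\label{main}
Assume {\bf(A1)}--{\bf(A2)}, and let $\psi$ be any of $\gamma,\alpha,H,\sigma$.
\begin{itemize}
\item[(i)] For every compact set $\Theta_0\subset\Theta$ there is an estimator $\widehat\psi_n$, given by \eqref{estimator} when $\psi=\gamma$, such that
$$
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\Theta_0}\P_n^\theta\left(|\widehat\psi_n-\psi|>Mr_n^\psi\right)=0.
$$
\item[(ii)] For every non-empty open set $U\subset\Theta$ and every $M>0$,
$$
\liminf_{n\to\infty}\inf_{\widetilde\psi_n}\sup_{\theta\in U}\P_n^\theta\left(|\widetilde\psi_n-\psi|>Mr_n^\psi\right)>0,
$$
where the infimum runs over all estimators.
\item[(iii)] In the submodel where $\alpha$ is known, \textnormal{(i)} and \textnormal{(ii)} hold for $H$ with $r_n^H=n^{-1/\alpha}$ and for $\sigma$ with $r_n^\sigma=n^{-1/2}$.
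\item[(iv)] The LAN property fails at every $\theta\in\Theta$, already when $\sigma$ and $\alpha$ are known. That is, there are no sequence $r_n\to0$ and constant $I>0$ such that, for all $\zeta\in\R$ and $\theta_n=(\sigma,\alpha,\gamma+\zeta r_n)$, the variable $\log(d\P_n^{\theta_n}/d\P_n^\theta)$ converges in law under $\P_n^\theta$ to $\mathcal N(-\zeta^2I/2,\zeta^2I)$.
\end{itemize}
\end{theorem}

\begin{remark}
When all the parameters are unknown, the rates of \cite{MOP} are thus optimal for each of $\sigma$, $\alpha$ and $H$. They are not optimal for $H-1/\alpha$, nor for $H$ when $\alpha$ is known. In the latter case the logarithmic loss for $\sigma$ also disappears, whereas it is unavoidable for fractional Brownian motion \cite{BF}.
\end{remark}

\begin{remark}
A non-diagonal rate matrix, as in \cite{BF,BM}, does not restore the LAN property. Suppose that it held with invertible matrices $\varphi_n\to0$ and a non-singular information matrix, along convergent sequences of local parameters. Put $e=(0,0,1)^\ast$ and $r_n=1/|\varphi_n^{-1}e|$. The unit vectors $r_n\varphi_n^{-1}e$ converge along a subsequence, on which the convergence in \textnormal{(iv)} would hold. The proof of \textnormal{(iv)} excludes this for subsequences as well.
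\end{remark}

\begin{remark}
The theorem settles the rates, but not the optimal constants. We do not identify the non-Gaussian limit experiment for $\gamma$, and we do not know whether the submodel with known $\gamma$ has the LAN property.
\end{remark}

\begin{example}
\textnormal{1)} For Cauchy noise, $\alpha=1$, the Hurst index can be estimated with an error of order $1/n$, and no better.

\textnormal{2)} For $\alpha\in(1,2)$, the hypothesis $\gamma=0$ says that $X$ is a L\'evy process. It can be tested consistently against $\gamma=\gamma_n\to0$ if and only if $n|\gamma_n|^\alpha\to\infty$. This follows from \textnormal{(i)} and from \eqref{localaff} below.
\end{example}

\section{Preliminaries}

This section collects the tools used in Section 4. Their proofs are in the Appendix.

Let $\Q^n_{\varsigma,\alpha,\gamma}$ be the law of $(X_1,\ldots,X_n)$ when the scale in \eqref{model} equals $\varsigma$. By self-similarity,
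\begin{equation}\label{selfsim}
\P_n^\theta=\Q^n_{\varsigma,\alpha,\gamma},\qquad\varsigma=\sigma\Delta_n^{\gamma+1/\alpha}.
\end{equation}
We may therefore work with unit step and an arbitrary scale $\varsigma>0$.

Fix a compact set $K\subset\mathcal R$. Choose $\eta\in(0,\frac18)$ such that the closed $2\eta$-neighbourhood of $K$ in the maximum norm lies in $\mathcal R$. For $(p,\gamma')$ in this neighbourhood, the inequalities
\begin{equation}\label{margin}
0<p<2,\qquad p\gamma'>-1,\qquad p(1-\gamma')>1,\qquad\gamma'<\tfrac12
\end{equation}
hold with a uniform margin. Throughout, $(\alpha,\gamma)\in K$, and the positive constants $C,c$ depend only on $K$ unless otherwise indicated.

Let $\Pi=\{(s_i,y_i)\}$ be a Poisson process on $\R\times(0,\infty)$ with Lebesgue intensity, and let $(\xi_i)$ be independent standard Gaussian variables, independent of $\Pi$. Put
$$
J_i:=c_\alpha\,\xi_i\,y_i^{-1/\alpha},\qquad c_\alpha:=\sqrt2\,\Gamma(1-\alpha/2)^{-1/\alpha}.
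$$
The points $(s_i,J_i)$ form a Poisson process with intensity proportional to $ds\,|x|^{-1-\alpha}dx$. For $f\in L^\alpha(\R)$, conditioning on $\Pi$ gives
$$
\E\Big[e^{i\sum_jJ_jf(s_j)}\Big]=\exp\Big(-\iint\big(1-e^{-c_\alpha^2f(s)^2y^{-2/\alpha}/2}\big)dy\,ds\Big)=\exp\Big(-\int|f|^\alpha\Big).
$$
So we may take the $(s_i,J_i)$ as the jumps of $L$. We call $\Pi$ the jump structure. Define $g_\gamma(s):=\big((k-s)_+^\gamma-(-s)_+^\gamma\big)_{1\leq k\leq n}\in\R^n$. Then
\begin{equation}\label{series}
(X_1,\ldots,X_n)=\sum_i\xi_if_i,\qquad f_i:=\varsigma c_\alpha y_i^{-1/\alpha}g_\gamma(s_i).
\end{equation}
Given $\Pi$, this vector is centered Gaussian with covariance matrix $\varsigma^2c_\alpha^2\Sigma_{\alpha,\gamma}$, where
$$
\Sigma_{\alpha,\gamma}:=\sum_iy_i^{-2/\alpha}g_\gamma(s_i)g_\gamma(s_i)^\ast.
$$

We will use Mecke's formula \cite[Theorem 4.1]{LaP}. For a Poisson process $\Pi'$ with $\sigma$-finite intensity $\nu$ and a measurable $F\geq0$, it states that
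\begin{equation}\label{mecke}
\E\sum_{z\in\Pi'}F(z,\Pi')=\int\E\left[F(z,\Pi'\cup\{z\})\right]\nu(dz).
\end{equation}

The first lemma compares two Gaussian series term by term. The logarithm keeps the contribution of very large jumps integrable.

\begin{lemma}\label{gauss}
Let $(f_i)$ and $(f_i')$ be square summable sequences in $\R^n$ such that $S=\sum_if_if_i^\ast$ and $S'=\sum_if_i'f_i'^\ast$ are invertible. Put $\delta_i=f_i'-f_i$. Then
$$
-\log\rho\big(\mathcal N(0,S),\mathcal N(0,S')\big)\leq\frac12\sum_i\log\left(1+\delta_i^\ast S^{-1}\delta_i\right)+\frac12\sum_i\log\left(1+\delta_i^\ast S'^{-1}\delta_i\right).
$$
\end{lemma}

The next two lemmas control the inverse of the conditional covariance matrix, uniformly in $n$. For $v\in\R^n$, set $v_0:=0$ and $(\nabla v)_k:=v_k-v_{k-1}$ for $1\leq k\leq n$.

\begin{lemma}\label{inverse}
The matrix $\Sigma_{\alpha,\gamma}$ is a.s.\ invertible. With $\tau:=\min\{1,\max\{0,1+\gamma\}\}$, the norm $N(v):=\big(\E[v^\ast\Sigma_{\alpha,\gamma}^{-1}v]\big)^{1/2}$ satisfies
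$$
N(v)\leq C|v|^{1-\tau}|\nabla v|^\tau,\qquad v\in\R^n.
$$
\end{lemma}

\begin{lemma}\label{integrated}
If $|p-\alpha|\leq\eta$ and $|\gamma'-\gamma|\leq\eta$, then
$$
\int_\R N\big(g_\gamma(s)\big)^pds\leq Cn,\qquad\int_\R N\big(g_{\gamma'}(s)-g_\gamma(s)\big)^pds\leq Cn|\gamma'-\gamma|^p.
$$
\end{lemma}

We next recover a single jump from the observations, and then $\gamma$ from that jump.

\begin{lemma}\label{onejump}
Let $\varsigma=1$. Denote by $G_{n,M}$ the event that $2\leq\jh\leq n-3$ and that there is a jump $(s,J)$ of $L$ with $w:=\jh-s\in(0,2)$ and
$$
\left|A_l/J-(w+l)^\gamma\right|\leq Mn^{-1/\alpha},\qquad l=1,2,3.
$$
Then $\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{(\alpha,\gamma)\in K}\P(G_{n,M}^c)=0$.
\end{lemma}

\begin{lemma}\label{stable}
There is an absolute constant $C$ such that $|\gamma-\gamma'|\leq C|\gamma\Lambda(w)-\gamma'\Lambda(w')|$ for all $\gamma,\gamma'\in\R$ and $w,w'\in[0,2]$.
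\end{lemma}

Finally, $\alpha$ and $\sigma$ will be estimated from the empirical characteristic function, as in \cite{MOP}. Fix an integer $\kappa$ such that $\kappa\geq1+1/\alpha$ on $K$. The differences of order $\kappa$ of the observations are
$$
Z_j=\varsigma\int_\R b_\gamma(j-s)\,dL_s,\quad\kappa\leq j\leq n,\qquad b_\gamma(t):=\sum_{i=0}^\kappa(-1)^i\binom\kappa i(t-i)_+^\gamma.
$$
Put $F(\alpha,\gamma):=\int|b_\gamma|^\alpha$ and $\lambda:=\varsigma F(\alpha,\gamma)^{1/\alpha}$. Let $\widehat\phi_n(t)$ be the average of $\cos(tZ_j)$ over $\kappa\leq j\leq n$. Its mean is $e^{-|t\lambda|^\alpha}$. The variance bound below is of the type proved in \cite{PTA}; we include its short proof because we need uniformity.

\begin{lemma}\label{variance}
For $n\geq2\kappa$ we have $\operatorname{Var}\widehat\phi_n(t)\leq C|t\lambda|^\alpha/n$. Moreover $c\leq F(\alpha,\gamma)\leq C$, and if $|\alpha'-\alpha|,|\gamma'-\gamma|\leq\eta/2$, then
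$$
|F(\alpha',\gamma')-F(\alpha,\gamma)|\leq C\left(|\alpha'-\alpha|+|\gamma'-\gamma|^{\alpha\wedge1}\right).
$$
\end{lemma}

\section{Proof of Theorem \ref{main}}

We first bound the Hellinger affinity by conditioning on the jump structure. We then treat the estimators, and finally deduce the lower bounds and the failure of the LAN property.

\subsection{Affinity bounds}

\begin{proposition}\label{affinity}
There are $C,\eta_0>0$, depending only on $K$, such that the following holds for all $n\geq1$ and $\varsigma,\varsigma'>0$. If $(\alpha,\gamma),(\alpha,\gamma')\in K$ and $|\gamma'-\gamma|\leq\eta$, then
\begin{equation}\label{affgamma}
\rho\big(\Q^n_{\varsigma,\alpha,\gamma},\Q^n_{\varsigma,\alpha,\gamma'}\big)\geq\exp\left(-Cn|\gamma'-\gamma|^\alpha\right).
\end{equation}
If $(\alpha,\gamma),(\alpha',\gamma)\in K$ and $\epsilon:=|\alpha'-\alpha|+|\log(\varsigma'/\varsigma)|\leq\eta_0$, then
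\begin{equation}\label{affalpha}
\rho\big(\Q^n_{\varsigma,\alpha,\gamma},\Q^n_{\varsigma',\alpha',\gamma}\big)\geq\exp\left(-Cn\epsilon^2\right).
\end{equation}
\end{proposition}

\begin{proof}
Represent both laws by \eqref{series} with the same $\Pi$, and call the terms $f_i$ and $f_i'$. By joint concavity and Jensen's inequality,
$$
-\log\rho\leq\E\left[-\log\rho\big(\mathcal N(0,S),\mathcal N(0,S')\big)\right],
$$
in the notation of Lemma \ref{gauss}. It remains to bound the expectations of the two sums in that lemma. The hypotheses are symmetric in the two parameter values, so we treat only
$$
D:=\E\sum_i\log\left(1+\delta_i^\ast S^{-1}\delta_i\right).
$$

{\it Proof of \eqref{affgamma}.} Put $v(s):=g_{\gamma'}(s)-g_\gamma(s)$. Then $\delta_i^\ast S^{-1}\delta_i=y_i^{-2/\alpha}v(s_i)^\ast\Sigma_{\alpha,\gamma}^{-1}v(s_i)$. Adding a point to $\Pi$ can only increase $\Sigma_{\alpha,\gamma}$. Hence \eqref{mecke} and Jensen's inequality give
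\begin{align*}
D&\leq\int_\R\int_0^\infty\log\left(1+y^{-2/\alpha}N(v(s))^2\right)dy\,ds\\
&=\int_0^\infty\log\big(1+y^{-2/\alpha}\big)dy\int_\R N(v(s))^\alpha ds.
\end{align*}
The first factor is bounded on $K$ because $\alpha<2$. The second is at most $Cn|\gamma'-\gamma|^\alpha$ by Lemma \ref{integrated}.

\medskip
{\it Proof of \eqref{affalpha}.} Now $\delta_i=(m(y_i)-1)f_i$, where
$$
m(y):=\frac{\varsigma'c_{\alpha'}}{\varsigma c_\alpha}\,y^{1/\alpha-1/\alpha'}.
$$
Fix $\beta\in(0,\eta/2]$ such that $2\beta\leq2/\alpha-1$ on $K$. Since $|\log m(y)|\leq C\epsilon(1+|\log y|)$, for $\eta_0$ small we have $(m(y)-1)^2\leq C\epsilon^2(y^\beta+y^{-\beta})$. Also $f_i^\ast S^{-1}f_i\leq1$, because $S\geq f_if_i^\ast$. Using $\log(1+x)\leq x$, \eqref{mecke} and Jensen's inequality, we obtain
\begin{align*}
D&\leq C\epsilon^2\int_\R\int_0^\infty(y^\beta+y^{-\beta})\min\left\{1,y^{-2/\alpha}N(g_\gamma(s))^2\right\}dy\,ds\\
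&\leq C\epsilon^2\int_\R\left(N(g_\gamma(s))^{\alpha(1+\beta)}+N(g_\gamma(s))^{\alpha(1-\beta)}\right)ds.
\end{align*}
As $\alpha\beta\leq\eta$, Lemma \ref{integrated} bounds this by $Cn\epsilon^2$.
\end{proof}

\subsection{Estimation of the memory parameter}\label{secgamma}
Take for $K$ the projection of $\Theta_0$ on $\mathcal R$. Since $\widehat\gamma_n$ is scale invariant, we may assume $\varsigma=1$. The numbers $(w+l)^\gamma$ in Lemma \ref{onejump} lie in $[c,C]$. Hence, for fixed $M$ and large $n$, on $G_{n,M}$ the ratios $A_{l+1}/A_l$ are positive and
$$
\left|\left(\log\frac{A_2}{A_1},\log\frac{A_3}{A_2}\right)-\gamma\Lambda(w)\right|\leq CMn^{-1/\alpha}.
$$
The same bound holds at a minimizer $(\widehat\gamma_n,\widehat w_n)$ of \eqref{estimator}. By the triangle inequality and Lemma \ref{stable}, $|\widehat\gamma_n-\gamma|\leq CMn^{-1/\alpha}$ on $G_{n,M}$. Lemma \ref{onejump} now proves (i) for $\psi=\gamma$.

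\subsection{Estimation of the other parameters}\label{secother}
In this subsection, $O_\P$ is uniform over $\Theta_0$. Let $\mathsf m$ be a median of the $|Z_j|$, and let $\widehat t$ be the integer power of $2$ such that $\widehat t\,\mathsf m\in[1,2)$. Define
$$
\widehat\alpha_n:=\log_2\frac{\log\widehat\phi_n(2\widehat t\,)}{\log\widehat\phi_n(\widehat t\,)},\qquad\widehat\lambda_n:=\frac{\big(-\log\widehat\phi_n(\widehat t\,)\big)^{1/\widehat\alpha_n}}{\widehat t},
$$
and
$$
\widehat H_n:=\widehat\gamma_n+\frac1{\widehat\alpha_n},\qquad\widehat\sigma_n:=\widehat\lambda_n\,\Delta_n^{-\widehat H_n}F(\widehat\alpha_n,\widehat\gamma_n)^{-1/\widehat\alpha_n}.
$$

Each $Z_j/\lambda$ has the law of $L_1$. Markov's inequality, applied to the number of $|Z_j|$ above or below a given level, shows that
$$
\P\left(\mathsf m/\lambda\notin[B^{-1},B]\right)\leq2\P(|L_1|>B)+2\P(|L_1|<B^{-1}).
$$
The right-hand side tends to $0$ as $B\to\infty$, uniformly on $K$. When $\mathsf m/\lambda\in[B^{-1},B]$, the variable $\widehat t$ belongs to a deterministic set of at most $2\log_2B+2$ numbers $t$, all with $t\lambda\in[B^{-1},2B]$. By Lemma \ref{variance} and a union bound,
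$$
\widehat\phi_n(k\widehat t\,)-e^{-(k\widehat t\lambda)^\alpha}=O_\P(n^{-1/2}),\qquad k=1,2.
$$
If $\widehat\phi_n$ is replaced by its mean, the formulas for $\widehat\alpha_n$ and $\widehat t\,\widehat\lambda_n$ return $\alpha$ and $\widehat t\lambda$ exactly, and they are smooth near these values. Therefore $\widehat\alpha_n-\alpha$ and $\log(\widehat\lambda_n/\lambda)$ are $O_\P(n^{-1/2})$. By Subsection \ref{secgamma}, so is $\widehat H_n-H$.

Since $n^{-(\alpha\wedge1)/\alpha}\leq n^{-1/2}$, Lemma \ref{variance} gives $F(\widehat\alpha_n,\widehat\gamma_n)-F(\alpha,\gamma)=O_\P(n^{-1/2})$. In view of \eqref{selfsim},
\begin{equation}\label{sigmaerr}
\log(\widehat\sigma_n/\sigma)=-(\widehat H_n-H)\log\Delta_n+O_\P(n^{-1/2}).
\end{equation}
This completes the proof of (i).

If $\alpha$ is known, replace $\widehat\alpha_n$ by $\alpha$. Then $\widehat H_n-H=O_\P(n^{-1/\alpha})$, and by {\bf(A2)} the right-hand side of \eqref{sigmaerr} is $O_\P(n^{-1/2})$. This proves the upper bounds in (iii).

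\subsection{Lower bounds}
Fix $\theta=(\sigma,\alpha,\gamma)\in U$, and let $K$ be a compact neighbourhood of $(\alpha,\gamma)$. By the first inequality in \eqref{tests}, it suffices to find $\theta_n\to\theta$ such that $|\psi(\theta_n)-\psi(\theta)|>2Mr_n^\psi$ for large $n$ and $\liminf_n\rho(\P_n^\theta,\P_n^{\theta_n})>0$. We use three alternatives.

\medskip
(a) Let $\theta_n=(\sigma,\alpha,\gamma_n)$ with $\gamma_n-\gamma=O(n^{-1/\alpha})$. The scales in \eqref{selfsim} satisfy $\log(\varsigma'/\varsigma)=(\gamma_n-\gamma)\log\Delta_n$, which is $o(n^{-1/2})$ by {\bf(A2)}. So \eqref{affalpha} shows that $\rho(\Q^n_{\varsigma,\alpha,\gamma_n},\Q^n_{\varsigma',\alpha,\gamma_n})\to1$. By \eqref{affgamma} and the triangle inequality for $\sqrt{1-\rho}$,
\begin{equation}\label{localaff}
\rho\big(\P_n^\theta,\P_n^{\theta_n}\big)\geq\exp\left(-Cn|\gamma_n-\gamma|^\alpha\right)-o(1).
\end{equation}
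Taking $\gamma_n=\gamma+3Mn^{-1/\alpha}$ proves the lower bound for $\gamma$, and for $H$ when $\alpha$ is known.

\medskip
(b) Let $\alpha_n=\alpha+\zeta n^{-1/2}$ and $\theta_n=(\sigma\Delta_n^{1/\alpha-1/\alpha_n},\alpha_n,\gamma)$. Then $\theta_n\to\theta$, and the scale $\varsigma$ is the same at both points. By \eqref{affalpha}, the affinity is at least $e^{-C\zeta^2}$ for large $n$. The values of $\alpha$ and of $H$ differ by at least $c\zeta n^{-1/2}$, and those of $\sigma$ by at least $c\sigma\zeta|\log\Delta_n|n^{-1/2}$. Choosing $\zeta$ large proves the lower bounds for $\alpha$ and $H$, and for $\sigma$ along the indices $n$ with $|\log\Delta_n|\geq1$.

\medskip
(c) Let $\theta_n=(\sigma e^{\zeta/\sqrt n},\alpha,\gamma)$. Again \eqref{affalpha} bounds the affinity below by $e^{-C\zeta^2}$. This proves the lower bound for $\sigma$ along the remaining indices, and also when $\alpha$ is known.

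\medskip
Parts (ii) and (iii) are proved.

\subsection{Failure of the LAN property}
Suppose that the convergence in (iv) holds. The square roots of the likelihood ratios are bounded in $L^2(\P_n^\theta)$, hence uniformly integrable. Therefore
\begin{equation}\label{lanaff}
\rho\big(\P_n^\theta,\P_n^{\theta_n}\big)\longrightarrow e^{-\zeta^2I/8},\qquad\zeta\in\R.
\end{equation}
Assume that $n^{1/\alpha}r_n\to\infty$ along a subsequence, and take $\zeta=1$. By (i), the event $\{|\widehat\gamma_n-\gamma|>r_n/2\}$ has probability tending to $0$ under $\P_n^\theta$ and to $1$ under $\P_n^{\theta_n}$. By \eqref{tests} the affinity tends to $0$, which contradicts \eqref{lanaff}. Hence $r_n\leq Bn^{-1/\alpha}$ for some $B$.

Now \eqref{localaff} and \eqref{lanaff} give $\zeta^2I/8\leq C(B|\zeta|)^\alpha$ for every $\zeta$. Since $\alpha<2$, this is false for large $\zeta$. The proof of Theorem \ref{main} is complete. \qed

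\section{Appendix}

\subsection{Proof of Lemma \ref{gauss}}
Let $\Phi,\Phi',D:\ell^2\to\R^n$ be the operators with columns $f_i$, $f_i'$ and $\delta_i$. Let $\mu_1\geq\cdots\geq\mu_n>0$ be the singular values of $S^{-1/2}\Phi'$, so that the $\mu_j^2$ are the eigenvalues of $S^{-1}S'$. Diagonalizing $S$ and $S'$ simultaneously, we get
$$
-\log\rho=\frac12\sum_{j=1}^n\log\left(1+\frac{(\mu_j-1)^2}{2\mu_j}\right).
$$
Since $\|S^{-1/2}\Phi\|=1$, Weyl's inequality gives $\mu_j\leq1+d_j$, where $d_1\geq\cdots\geq d_n$ are the singular values of $S^{-1/2}D$. Thus the terms with $\mu_j\geq1$ contribute at most
$$
\frac12\sum_j\log(1+d_j^2)=\frac12\log\det\left(\mathrm I+D^\ast S^{-1}D\right)\leq\frac12\sum_i\log\left(1+\delta_i^\ast S^{-1}\delta_i\right).
$$
The last step is Hadamard's inequality, applied to finitely many columns and then passed to the limit. Each summand in the formula for $-\log\rho$ is invariant under $\mu_j\mapsto1/\mu_j$. So the terms with $\mu_j<1$ are bounded in the same way after exchanging $S$ and $S'$. \qed

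\subsection{Proof of Lemma \ref{inverse}}
{\it Step 1: one jump per interval.} Let $\epsilon_0\in(0,\frac12]$ be a constant to be fixed below. For $1\leq j\leq n$, let $(j-u_j,\bar y_j)$ be the lowest point of $\Pi$ in the strip $(j-1,j-1+\epsilon_0)\times(0,\infty)$. Then $u_j\in(1-\epsilon_0,1)$. The $\bar y_j$ are exponential with parameter $\epsilon_0$ and independent of $(u_1,\ldots,u_n)$.

Let $G$ be the lower triangular matrix with entries $G_{kj}=(k-j+u_j)^\gamma$ for $k\geq j$. Discarding all the other points of $\Pi$, we get
$$
\Sigma_{\alpha,\gamma}\geq G\operatorname{diag}\big(\bar y_j^{-2/\alpha}\big)G^\ast.
$$
Hence $\Sigma_{\alpha,\gamma}$ is invertible and, by independence,
\begin{equation}\label{NG}
N(v)^2\leq\E\big[\bar y_1^{2/\alpha}\big]\,\E|G^{-1}v|^2.
\end{equation}

{\it Step 2: comparison with a Toeplitz matrix.} Let $T$ be the matrix $G$ with every $u_j$ replaced by $1$. If $\gamma\leq0$, put $A:=T$ and $R:=G-T$. If $\gamma>0$, put $A:=\nabla T$ and $R:=\nabla(G-T)$, where $\nabla$ acts on columns. By the mean value theorem, with $m=k-j\geq0$,
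$$
|R_{kj}|\leq C\epsilon_0|\gamma|(m+1)^{\gamma-1}\quad(\gamma\leq0),\qquad|R_{kj}|\leq C\epsilon_0(m+1)^{\gamma-2}\quad(\gamma>0).
$$
In both cases the sum over $m$ is at most $C\epsilon_0$. So we can fix $\epsilon_0$, depending only on $K$, such that $\|R\|\leq\frac14$.

The matrix $A$ is lower triangular and Toeplitz. Its entries are $a_m=(m+1)^\gamma$ if $\gamma\leq0$, and $a_m=(m+1)^\gamma-m^\gamma$ if $\gamma>0$. In each case $a_m=\int e^{-my}\mu(dy)$ for a probability measure $\mu$ on $[0,\infty)$. Indeed, $\mu$ is the Dirac mass at $0$ if $\gamma=0$, and otherwise
$$
\mu(dy)=\frac{y^{-\gamma-1}e^{-y}}{\Gamma(-\gamma)}dy\quad(\gamma<0),\qquad\mu(dy)=\frac{\gamma\,y^{-\gamma-1}(1-e^{-y})}{\Gamma(1-\gamma)}dy\quad(\gamma>0).
$$
For $|z|<1$ it follows that
$$
a(z):=\sum_{m\geq0}a_mz^m=\int\frac{\mu(dy)}{1-e^{-y}z},\qquad\operatorname{Re}a(z)\geq\frac12.
$$
Thus $1/a$ is analytic and bounded by $2$ in the unit disc. As $A^{-1}$ is the lower triangular Toeplitz matrix with symbol $1/a$, we have $\|A^{-1}\|\leq2$. From $(A+R)^{-1}=(\mathrm I+A^{-1}R)^{-1}A^{-1}$ we deduce that
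$$
|G^{-1}v|\leq2|A^{-1}v|\leq4|v|\quad(\gamma\leq0),\qquad|G^{-1}v|\leq4|\nabla v|\quad(\gamma>0).
$$
Together with \eqref{NG}, this proves the lemma for $\gamma>0$ and for $\gamma\leq-1$.

{\it Step 3: the case $-1<\gamma\leq0$.} Fix $|z|<1$ and put $r=|1-z|$. The numbers $1/(1-e^{-y}z)$, $y\geq0$, all lie in one closed quadrant, and $|1-e^{-y}z|\leq y+r$. Hence
$$
\sqrt2\,|a(z)|\geq\int\frac{\mu(dy)}{|1-e^{-y}z|}\geq\frac{\mu([0,r])}{2r}\geq\frac{e^{-2}r^{-\gamma-1}}{2\Gamma(1-\gamma)}.
$$
In other words, $|1/a(z)|\leq C|1-z|^\tau$.

Extend $v$ by reflection, setting $v_{n+k}:=v_{n-k}$ for $1\leq k\leq n$, and let $V(z):=\sum_{k=1}^{2n}v_kz^k$. The entries of $A^{-1}v$ are the coefficients of $z,\ldots,z^n$ in $V/a$. Parseval's identity and H\"older's inequality give
\begin{align*}
|A^{-1}v|^2&\leq C\int_{|z|=1}|1-z|^{2\tau}|V|^2\\
&\leq C\Big(\int_{|z|=1}|V|^2\Big)^{1-\tau}\Big(\int_{|z|=1}|(1-z)V|^2\Big)^\tau\leq C|v|^{2(1-\tau)}|\nabla v|^{2\tau}.
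\end{align*}
With \eqref{NG} and Step 2, the lemma follows. \qed

\subsection{Proof of Lemma \ref{integrated}}
Put $\bar\gamma:=\gamma+2\eta$ and $B(u):=1+u^{\gamma-2\eta}$. By \eqref{margin}, $\int_0^1B(u)^pdu\leq C$. Moreover,
\begin{equation}\label{exponent}
\bar\gamma+\tfrac12-\tau\leq-c<0.
\end{equation}
For $\gamma\leq0$ this holds because $\tau\geq1+\gamma$ and $\eta<\frac18$. For $\gamma>0$ it holds because $\tau=1$ and $\bar\gamma<\frac12$ uniformly.

Both $g_\gamma(s)$ and $(g_{\gamma'}(s)-g_\gamma(s))/|\gamma'-\gamma|$ have the form $v(s)=(\chi(k-s)-\chi(-s))_{1\leq k\leq n}$, where $\chi$ vanishes on $(-\infty,0]$ and
$$
|\chi(t)|\leq CB(t)\quad(0<t\leq1),\qquad|\chi(t)|+t|\chi'(t)|\leq Ct^{\bar\gamma}\quad(t\geq1).
$$
We show that $\int N(v(s))^pds\leq Cn$ for every such $\chi$. Note that $v(s)=0$ for $s\geq n$.

{\it Jumps inside the observation window.} Let $s=j-u$ with $1\leq j\leq n$ and $0<u<1$. Then $v_k=\chi(m+u)$ if $m:=k-j\geq0$, and $v_k=0$ otherwise. Using the piecewise linear partition of unity in $m$ with nodes $0,1,2,4,8,\ldots$, write $v=\sum_{l\geq0}v^{(l)}$.

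The vector $v^{(0)}$ has the single entry $\chi(u)$, so $N(v^{(0)})\leq CB(u)$ by Lemma \ref{inverse}. For $l\geq1$, the vector $v^{(l)}$ has at most $2^l$ non-zero entries. These are $O(2^{l\bar\gamma})$, and their successive differences are $O(2^{l(\bar\gamma-1)})$. Thus
$$
|v^{(l)}|\leq C2^{l(\bar\gamma+1/2)},\qquad|\nabla v^{(l)}|\leq C2^{l(\bar\gamma-1/2)},
$$
and Lemma \ref{inverse} gives $N(v^{(l)})\leq C2^{l(\bar\gamma+1/2-\tau)}$. By \eqref{exponent} these bounds are summable. Hence $N(v(s))\leq CB(u)$ and $\int_0^nN(v(s))^pds\leq Cn$.

{\it Jumps in the past.} Let $s=-r<0$. Since $|v|\leq n|\nabla v|$, Lemma \ref{inverse} gives
$$
N(v)^p\leq Cn^q|\nabla v|^p,\qquad q:=(1-\tau)p.
$$
We have $0\leq q\leq1-c$, by \eqref{margin} and the inequality $1-\tau\leq\max\{-\gamma,0\}$. Also $p(\bar\gamma-\frac12)\leq-q$, by \eqref{exponent}.

From $(\nabla v)_k=\chi(k+r)-\chi(k-1+r)$ and $\bar\gamma<\frac12$ we get
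$$
|\nabla v|\leq CB(r)\quad(r\leq1),\qquad|\nabla v|\leq Cr^{\bar\gamma-1}\min\{r,n\}^{1/2}\quad(r\geq1).
$$
Since $p(1-\bar\gamma)>1$ uniformly,
$$
\int_0^\infty|\nabla v|^pdr\leq C\Big(1+\int_1^nr^{-q}dr+n^{1+p(\bar\gamma-1/2)}\Big)\leq Cn^{1-q}.
$$
Therefore $\int_{-\infty}^0N(v(s))^pds\leq Cn$. \qed

\subsection{Proof of Lemma \ref{onejump}}
Put $a_n:=n^{1/\alpha}$ and $h(t):=t_+^\gamma-(t-1)_+^\gamma$, so that
$$
Y_j:=X_j-X_{j-1}=\sum_iJ_ih(j-s_i).
$$
For a jump at time $s$, write $u:=\lceil s\rceil-s\in(0,1)$ and $\bar h(u):=\max\{|h(u)|,|h(u+1)|\}$. There is $q\in(0,1)$, depending only on $K$, such that
\begin{equation}\label{profile}
\tfrac12\leq\bar h(u)\leq1+u^\gamma,\qquad|h(u+m)|\leq q\,\bar h(u)\quad(m\geq2).
\end{equation}
Indeed, $|h|$ is non-increasing on $(1,\infty)$, so $|h(u+m)|\leq|2^\gamma-1|$. If $\gamma\leq0$, then $\bar h(u)=u^\gamma\geq1$. If $0<\gamma<\frac12$, then $h(u)+h(u+1)=(1+u)^\gamma\geq1$ and $0<h\leq1$ on $(0,\infty)$, while $2^\gamma-1<0.42$.

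Fix $\epsilon\in(0,1)$, let $n\geq14$, and put $W:=(2,n-5)$. We introduce four events.

\medskip
{\it A large jump exists.} Let $E_1$ be the event that some jump $(s,J)$ has $s\in W$ and $|J|\geq4\epsilon a_n$. Then $\P(E_1^c)\leq\exp(-c\epsilon^{-\alpha})$.

\medskip
{\it No increment contains two large terms.} Let $E_2$ be the event that every $Y_j$, $1\leq j\leq n$, differs from its term of largest modulus by at most $(1-q)\epsilon a_n/4$.

The non-zero terms of $Y_j$ form a symmetric Poisson process with intensity proportional to $|x|^{-1-\alpha}dx$. In decreasing order of modulus they equal $b\,\varepsilon_l\Gamma_l^{-1/\alpha}$, $l\geq1$, where $b\leq C$, the $\varepsilon_l$ are independent random signs, and the $\Gamma_l$ are the arrival times of a unit Poisson process. Let $p:=\min\{2,3\alpha/2\}$. Jensen's inequality, conditionally on $\Gamma_2$, gives
$$
\E\Big|\sum_{l\geq2}\varepsilon_l\Gamma_l^{-1/\alpha}\Big|^p\leq C\,\E\Big[\big(\Gamma_2^{-2/\alpha}+\Gamma_2^{1-2/\alpha}\big)^{p/2}\Big]\leq C.
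$$
Hence $\P(E_2^c)\leq C\epsilon^{-p}n^{1-p/\alpha}$, which tends to $0$ uniformly on $K$.

\medskip
{\it Jumps outside $W$ are negligible.} Let $E_3$ be the event that every jump with $s\notin W$ satisfies $\max_{1\leq j\leq n}|Jh(j-s)|<\epsilon a_n$. Bounding the probability by the expected number of exceptions,
$$
\P(E_3^c)\leq\frac{C}{\epsilon^\alpha n}\int_{W^c}\max_{1\leq j\leq n}|h(j-s)|^\alpha ds\leq\frac C{\epsilon^\alpha n}.
$$
Here the maximum vanishes for $s\geq n$, is at most $1+u^\gamma$ for $-1<s<n$, and is at most $C|s|^{\gamma-1}$ for $s\leq-1$. The integral is then bounded by \eqref{margin}.

\medskip
{\it The noise near a large jump is bounded.} Let $E_4$ be the event that every jump with $s\in W$ and $|J|\bar h(u)\geq\epsilon a_n$ satisfies
$$
\sum_{j=\lceil s\rceil-1}^{\lceil s\rceil+4}|Y_j-Jh(j-s)|\leq\frac{M|J|}{a_n}.
$$
Apply \eqref{mecke} to the process of jumps. Once the jump $(s,J)$ is removed, each summand has the law of $|Y_1|$, and $\E|Y_1|^\eta\leq C$. By Markov's inequality, \eqref{profile} and \eqref{margin},
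\begin{align*}
\P(E_4^c)&\leq Cn\int_0^1\int_{\epsilon a_n/\bar h(u)}^\infty\Big(\frac{Mx}{a_n}\Big)^{-\eta}\frac{dx}{x^{1+\alpha}}\,du\\
&\leq\frac{C}{M^\eta\epsilon^{\alpha+\eta}}\int_0^1\bar h(u)^{\alpha+\eta}du\leq\frac C{M^\eta\epsilon^{\alpha+\eta}}.
\end{align*}

\medskip
We claim that $E_1\cap E_2\cap E_3\cap E_4\subset G_{n,M}$. Let $Z$ be the maximum of $|J_ih(j-s_i)|$ over all $i$ and $1\leq j\leq n$. By $E_1$ and \eqref{profile}, $Z\geq2\epsilon a_n$. Let $(s,J)$ be the jump that gives the largest term of $Y_{\jh}$. By $E_2$ and the definition of $\jh$,
$$
|Jh(\jh-s)|\geq Z-\tfrac12(1-q)\epsilon a_n>\max\{qZ,\epsilon a_n\}.
$$
By $E_3$ we have $s\in W$, and hence $Z\geq|J|\bar h(u)$. So $|h(\jh-s)|>q\bar h(u)$, and \eqref{profile} forces $w=\jh-s\in\{u,u+1\}$. In particular $2\leq\jh\leq n-3$ and $|J|\bar h(u)\geq\epsilon a_n$.

Finally, $A_l=\sum_{j=\jh-1}^{\jh+l}Y_j$, and $\sum_{j=\jh-1}^{\jh+l}h(j-s)=(w+l)^\gamma$ because $w<2$. Thus $E_4$ gives $|A_l-J(w+l)^\gamma|\leq M|J|/a_n$, which proves the claim.

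Letting first $n\to\infty$, then $M\to\infty$, and then $\epsilon\to0$, we obtain the lemma. \qed

\subsection{Proof of Lemma \ref{stable}}
Since $\ell(t)=\int_0^1(t+x)^{-1}dx$, the Cauchy--Schwarz inequality gives $\ell\ell''\geq2(\ell')^2$, so that $(\log\ell)''>0$. Hence $R(w):=\ell(w+1)/\ell(w+2)$ has a continuous and strictly negative derivative on $[0,2]$.

Put $(e_1,e_2):=\gamma\Lambda(w)-\gamma'\Lambda(w')$. Then
$$
e_1-R(w)e_2=\gamma'\ell(w'+2)\big(R(w)-R(w')\big),
$$
and so $|\gamma'|\,|w-w'|\leq C(|e_1|+|e_2|)$. The result now follows from
$$
(\gamma-\gamma')\ell(w+2)=e_2+\gamma'\big(\ell(w'+2)-\ell(w+2)\big).\qquad\qed
$$

\subsection{Proof of Lemma \ref{variance}}
The function $b_\gamma$ equals $t^\gamma$ on $(0,1)$, is $O(1+u^\gamma)$ at distance $u$ to the right of each of $0,\ldots,\kappa$, and is $O(t^{\gamma-\kappa})$ at infinity. Therefore $c\leq F\leq C$. Moreover $(\kappa-\gamma)\alpha>2$ uniformly on $K$, so the numbers $w_l:=(\int_l^{l+1}|b_\gamma|^\alpha)^{1/2}$ satisfy $\sum_lw_l\leq C$.

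The covariance of $\cos(tZ_k)$ and $\cos(tZ_{k+j})$ equals
$$
\frac12\sum_\pm\left(\exp\Big(-|t\varsigma|^\alpha\int|b_\gamma\pm b_\gamma(j+\cdot)|^\alpha\Big)-\exp\Big(-2|t\varsigma|^\alpha\int|b_\gamma|^\alpha\Big)\right).
$$
For $0<\alpha\leq2$ one has $\big||x+y|^\alpha-|x|^\alpha-|y|^\alpha\big|\leq C|xy|^{\alpha/2}$. By the Cauchy--Schwarz inequality, the covariance is thus at most $C|t\varsigma|^\alpha\sum_lw_lw_{l+j}$ in modulus. Summing over $j$ proves the variance bound.

Differentiation with respect to $\gamma$ adds only logarithmic factors to the bounds on $b_\gamma$. Hence \eqref{margin} gives $\int|b_{\gamma'}-b_\gamma|^\alpha\leq C|\gamma'-\gamma|^\alpha$. By subadditivity of $|x|^\alpha$ if $\alpha\leq1$, and by Minkowski's inequality if $\alpha>1$,
$$
|F(\alpha,\gamma')-F(\alpha,\gamma)|\leq C|\gamma'-\gamma|^{\alpha\wedge1}.
$$
Finally, for $p$ between $\alpha$ and $\alpha'$,
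$$
|\partial_pF(p,\gamma')|\leq C\int\left(|b_{\gamma'}|^{\alpha+\eta}+|b_{\gamma'}|^{\alpha-\eta}\right)\leq C,
$$
which completes the proof. \qed

\end{document}
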